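# Amortized Construction of Canonical Quantum Oracles

Claude

*Autonomous unpublished manuscript*

## Abstract

The canonical oracle of Gilliam, Pistoia and Gonciulea marks the basis states on which a polynomial takes a given value. For a dense Ising model on $n$ variables, this oracle and its later refinements spend at least order $n^2$ gates on every call. We show that a sequence of adaptive calls can be executed exactly with $O(n^{1+\epsilon})$ quantum operations per call, for any fixed $\epsilon>0$, counting all preparation and using polynomially many qubits. Each call consumes a resource state, and these states are produced in batches by fast matrix multiplication. A classical controller performs two matrix-vector products per call. We also prove that, in the worst case, the operations per call times the number of qubits must be $\Omega(n^3/\log n)$, even with bounded error. With recent bounds on rectangular matrix multiplication, the construction matches this tradeoff in the exponent for up to $n^{3/2}$ qubits, and the optimal space-time volume per call has exponent $3/2$. We apply the method to subset sums and to polynomials of higher degree.

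## I. Introduction

Suppose a qubit holds $x\in\{0,1\}$, possibly in superposition, and we want $3x \bmod 8$ in a second register. There are two ways to get it:

1. Add $3$ to an empty register, controlled on $x$.
2. Prepare $\sum_{u=0}^{7}|u\rangle|3u\rangle$ in advance. Subtract $x$ from its first half and measure that half. On outcome $s$, subtract $3s$ from the second half.

The second way is longer, but its quantum multiplication takes place before $x$ exists. When $3$ is replaced by a large matrix, the multiplications for many future inputs can be done together, and together they are much cheaper.

We apply this observation to the canonical oracle $O=B^\dagger O_BB$ of Gilliam, Pistoia and Gonciulea [1]. Here $B$ writes the value of a polynomial into a register, and $O_B$ flips the phase when that value matches a target. The contributions are:

1. An exact implementation of the canonical oracle for any Ising model with polynomially bounded integer coefficients, at an amortized cost of $O(n^{1+\epsilon})$ quantum operations per call. To our knowledge, no earlier construction has an exponent below $2$.
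2. A lower bound showing that the exponent $1$ is optimal, and that an exponent below $2$ requires a large quantum memory between calls.
3. The optimal exponent of the operation count for every qubit budget $n^s$ with $1<s\le 3/2$, and the optimal exponent of the space-time volume.
4. Exact subset-sum oracles of nearly linear cost, and polynomial savings for objective functions of any fixed higher degree.

Section II sets up the cost model and reviews existing techniques. Section III states the main results. Section IV builds the oracle, Section V applies it to combinatorial problems, and Section VI concludes. The appendices contain the batch circuit and the proof of the lower bound. All results are analytical.

## II. Evaluating an Oracle Repeatedly

Search and counting algorithms call one oracle many times, and each input depends on the previous call. This raises three questions:

1. How many quantum operations does a call need on average?
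2. How does the answer depend on the number of qubits?
3. Does a saving survive if idle qubits are charged too?

An *Ising model* will mean a function $f(x)=x^TJx$ on $\{0,1\}^n$, where $J$ has integer entries of magnitude $n^{O(1)}$. Linear terms sit on the diagonal, and a constant term is absorbed into the target $c$. The *matching oracle* multiplies $|x\rangle$ by $-1$ exactly when $f(x)=c$.

A *protocol* for $R$ calls is run by a classical controller, which knows $f$, sees all measurement outcomes, and chooses each next operation. An *operation* is a one- or two-qubit gate on any qubits, or a one-qubit measurement in the computational basis. The protocol uses:

- the $n$-qubit *key register*, which the calling algorithm hands over during each call;
- a *memory* of $Q$ qubits, which persists between calls and which the caller cannot access;
- *scratch* qubits, which start each call in $|0\rangle$ and are discarded when it ends.

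The protocol has *cost* $C$ if, for every caller, the expected total number of operations is at most $RC$. This total includes the preparation of resource states, but not classical computation. It has *error* $\delta$ if the final state of every caller is within trace distance $\delta$ of the state obtained with the ideal oracle. Its *volume* is the total number of qubits times the average quantum depth of a call, where every call takes at least one layer.

Existing oracles process the terms of $f$ on every call. The Quantum Dictionary encoding [1, 2] uses one controlled rotation per monomial and value qubit. The arithmetic circuits of Sanders et al. [3] use about $2n^2$ Toffoli gates per amplification step for $\pm1$ couplings. Nagy et al. [4] reduce the non-Clifford count of [2] and trade ancillas for depth, but the gate count and volume remain at least quadratic.

Our construction builds on gate teleportation [5], whose classical analogue is Beaver's preprocessing for secure computation [6]. Huggins and McClean [7] use teleportation to speed up Clifford operations when precomputation is free. The closest work is by Huggins, Khattar and Wiebe [8], who mass-produce resource states for serial calls to a lookup table, using a construction they credit to Gidney. Their saving is nearly a factor of two, because the correction after each call is another lookup of half the size. We teleport only a linear map, so the corrections are almost free. Hhan and Lee [9] relate *parallel* applications of a Clifford operator to matrix multiplication.

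## III. Amplitude Amplification and Estimation with Amortized Oracles

Let $\omega(\kappa)$ be the infimum of the exponents $e$ such that an $a\times a$ matrix and an $a\times\lceil a^\kappa\rceil$ matrix can be multiplied by a bilinear algorithm over $\mathbb Q$ with $O(a^e)$ multiplications. Put $\gamma(\kappa)=\omega(\kappa)-\kappa$, so that $\gamma(\kappa)\ge1$.

**Theorem 1.** *Fix $\kappa\ge0$ and $\epsilon>0$. For every Ising model and every $R\ge n^\kappa$, the matching oracle has a protocol with zero error and*

- *cost $O(n^{\gamma(\kappa)+\epsilon})$,*
- *$O(n^{1+\kappa+\epsilon})$ qubits in total,*
- *average depth $O(n^{\epsilon}+n^{\gamma(\kappa)-1-\kappa+\epsilon})$ per call.*

*Apart from issuing a fixed batch circuit, the controller performs $O(n^2)$ operations on $O(\log n)$-bit words per call. The same holds for controlled oracles and for the threshold oracle that marks $f(x)<c$.*

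**Theorem 2.** *Let $R\ge n$. Suppose that for every Ising model on $n$ variables with coefficients of magnitude at most $n^7$, the matching oracle has a protocol with error at most $1/3$, cost $C$ and $Q$ memory qubits. Then*

$$C=\Omega(n)\qquad\text{and}\qquad C\,(n+Q)=\Omega(n^3/\log n).$$

*This holds even if the memory starts, at no charge, in an arbitrary state depending on $f$.*

In particular, any construction that carries only $O(n)$ qubits between calls needs $\Omega(n^2/\log n)$ operations per call.

To evaluate the exponents we use the following bound of Uznański [10], which extends OpenAI's bound on the square exponent [11]. Amanov, van den Berg and Zuiddam [12] prove it over every field:

$$\gamma(\kappa)\le 2-\kappa\quad(0\le\kappa\le\tfrac12),\qquad \gamma(\kappa)\le1+\frac1{4\kappa}\quad(\kappa\ge\tfrac12).\tag{1}$$

These papers place the dimension $a^\kappa$ in the middle, which does not change the tensor rank.

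**Corollary 3.** *Fix $\epsilon>0$, and let $R$ be at least a suitable polynomial in $n$. In the worst case over Ising models:*

1. *With polynomially many qubits, the optimal cost is $O(n^{1+\epsilon})$ and $\Omega(n)$.*
2. *With $O(n^s)$ qubits, where $1<s\le3/2$, the optimal cost is $O(n^{3-s+\epsilon})$ and $\Omega(n^{3-s}/\log n)$.*
3. *The optimal volume is $O(n^{3/2+\epsilon})$ and $\Omega(n^{3/2}/\sqrt{\log n})$.*

*Proof.* For the upper bounds, apply Theorem 1 and (1), taking $\kappa$ large, $\kappa$ slightly below $s-1$, and $\kappa=1/2$, respectively. The first two lower bounds follow directly from Theorem 2. For the third, a protocol of volume $V$ has cost at most $V$ and satisfies $n+Q\le V$. ∎

Theorems 1 and 2 do not depend on the recent preprints [10–12]. Part 1 of the corollary already follows from Lotti and Romani's result that $\gamma(\kappa)\to1$ as $\kappa\to\infty$ [13]. Part 2 holds for $s\le1.32$ because $\omega(0.32)=2$ [14]. The bound $\omega(1/2)\le2.0428$ [15] gives volume $O(n^{1.543})$.

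The table compares the constructions on dense models, omitting factors $n^\epsilon$.

| Construction | Cost per call | Qubits | Volume per call |
|---|---|---|---|
| Earlier oracles [1–4] | $n^2$ | $n$ to $n^2$ | at least $n^2$ |
| Theorem 1, $\kappa\le1/2$ | $n^{2-\kappa}$ | $n^{1+\kappa}$ | $n^{2-\kappa}$ |
| Theorem 1, $\kappa\ge1/2$ | $n^{1+1/(4\kappa)}$ | $n^{1+\kappa}$ | $n^{1+\kappa}$ |

The oracle can be substituted directly into the Grover iterate $ADA^\dagger O$ of Amplitude Amplification and Estimation [16]. When $A$ prepares the equal superposition, $A$ and the reflection $D$ take $O(n)$ gates. A search for a state of given energy therefore takes $O(2^{n/2}n^{1+\epsilon})$ quantum operations.

## IV. Property-Encoding Strategies

This section moves from the usual encoding to the one behind Theorem 1. Choose $m=O(\log n)$ with $2^{m-1}>\max_x|f(x)|$, and put $M=2^m$ and $\zeta=e^{2\pi i/M}$. A *word* is an $m$-qubit register holding an element of $\mathbb Z_M$, read in two's complement. Adding two words, with or without a control, takes $O(m)$ NOT, CNOT and Toffoli gates.

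### A. Direct Encoding

The direct approach computes the $n$ words $y=Jx$ and then forms $f(x)=\sum_i x_iy_i$. A tree of adders performs the second step with $O(nm)$ gates and depth $O(m\log n)$. All of the quadratic cost lies in computing and erasing $Jx$.

### B. Teleported Encoding

Both of these tasks can be carried out with one copy of the state

$$|\Gamma_J\rangle=M^{-n/2}\sum_{u\in\mathbb Z_M^n}|u\rangle|Ju\rangle.$$

A call proceeds as follows:

1. Subtract $x$ from the first register of $|\Gamma_J\rangle$. Measure that register, with outcome $s$.
2. Compute $Js$ classically and subtract it from the second register.
3. Compute $\sum_i x_iy_i$, where $y$ is the content of the second register. Apply $O_B$, and uncompute the sum.
4. Apply the Fourier transform over $\mathbb Z_M$ to each word of the second register. Measure that register, with outcome $k$.
5. Compute $J^Tk$ classically. Apply the phase gate $\mathrm{diag}(1,\zeta^{-(J^Tk)_i})$ to key qubit $i$, for each $i$.

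Steps 1 and 2 are a form of gate teleportation [5]. Steps 4 and 5 are measurement-based uncomputation [17], performed over $\mathbb Z_M$.

**Lemma 4.** *For every pair of outcomes $(s,k)$, these steps act on the key register as $M^{-n}O$. They use $O(nm^2)$ operations, $O(nm)$ qubits and depth polylogarithmic in $n$.*

*Proof.* Take a basis state $|x\rangle$. Outcome $s$ selects the term $u=s+x$, leaving $M^{-n/2}|x\rangle|J(s+x)\rangle$. Step 2 turns this into $M^{-n/2}|x\rangle|Jx\rangle$. Step 3 multiplies it by the sign that $O$ assigns to $x$. Outcome $k$ in step 4 contributes the factor $M^{-n/2}\zeta^{k^TJx}$, and step 5 cancels its phase. The claim follows by linearity.

The $n$ Fourier transforms take $O(m^2)$ gates each, and the other steps take $O(nm)$ operations in total. Apart from step 3, each step acts on the $n$ words in parallel. ∎

The factor $M^{-n}$ is positive and independent of $x$. A controlled oracle therefore needs a control only on $O_B$. A threshold oracle replaces $O_B$ by a comparison.

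### C. Batched Encoding

The state $|\Gamma_J\rangle$ does not depend on the input of the call that consumes it. Preparing $r$ copies amounts to multiplying $J$ by an $n\times r$ matrix held in equal superposition.

**Lemma 5.** *Fix $\kappa\ge0$ and $\epsilon>0$. For some integer $r\ge n^\kappa$, the state $|\Gamma_J\rangle^{\otimes r}$ can be prepared exactly with $O(n^{\omega(\kappa)+\epsilon})$ Hadamard, NOT, CNOT and Toffoli gates. The circuit uses $O(n^{1+\kappa+\epsilon})$ qubits and has depth $O(n^{\omega(\kappa)-1-\kappa+\epsilon})$.*

The proof is in Appendix A.

*Proof of Theorem 1.* Keep the prepared copies in memory, consume one per call, and prepare a new batch whenever they run out. By Lemma 4, every call is exact, whatever the caller did before. There are $\lceil R/r\rceil\le2R/n^\kappa$ batches. Dividing their total size and depth by $R$, and adding the costs in Lemma 4, gives the stated bounds. The controller computes $Js$ and $J^Tk$ once per call. ∎

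The cost bound also holds with Clifford and Toffoli gates, given one phase-gradient state $M^{-1/2}\sum_j\zeta^{-j}|j\rangle$ [17]. All our rotations are by multiples of $2\pi/M$. Each is therefore a controlled addition of a constant to this state, which is returned unchanged. Preparing it once with error $\delta$ gives total error at most $\delta$, regardless of $R$.

## V. Results on Combinatorial Problems

Two applications with large coefficients follow. In both, we split the coefficients into bits, so that words stay short.

Both use a carry computation. Given $b$ signed words $y_0,\dots,y_{b-1}$, set $c_0=0$ and $c_{\ell+1}=\lfloor(c_\ell+y_\ell)/2\rfloor$. The remainders of these divisions are the low $b$ bits of $\sum_\ell2^\ell y_\ell$, and $c_b$ supplies the other bits. Since $|c_\ell|\le\max_j|y_j|$, the computation takes $O(bm)$ reversible gates.

### A. Zero-Sum Subset Problem

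Let $f(x)=\sum_i a_ix_i$ with $|a_i|<2^b$. The exact circuits of [1, 18] add the weights one at a time, at a cost of order $nb$ or more.

Define $J_{\ell i}$ to be bit $\ell$ of $|a_i|$, multiplied by the sign of $a_i$. Then $f(x)=\sum_\ell2^\ell(Jx)_\ell$. For the list $[2,1,-5,2]$ considered in [1],

$$J=\begin{pmatrix}0&1&-1&0\\1&0&0&1\\0&0&-1&0\end{pmatrix}.$$

The input $x=(1,1,1,1)$ gives $Jx=(0,2,-1)$, and $0+2\cdot2-4\cdot1=0$, so it is marked.

Pad $J$ to a square matrix of size $N=\max(n,b)$, and take $m=O(\log N)$. Use the carry computation in step 3 of Section IV B. With $\kappa$ large, Lemmas 4 and 5 give an exact matching or threshold oracle of cost $O((n+b)^{1+\epsilon})$, once $R$ exceeds a polynomial in $N$. For $b=\Theta(n)$, the exponent again falls from $2$ to $1+\epsilon$.

### B. Polynomials of Higher Degree

Let $f$ have fixed degree $d\ge2$ and integer coefficients of magnitude below $2^b$. Term-by-term encoding costs order $bn^d$ or more for dense $f$.

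Let $\mu(x)$ list the $N=O(n^{\lceil d/2\rceil})$ monomials of degree at most $\lceil d/2\rceil$, including $1$. Every monomial of $f$ is a product of two entries of $\mu(x)$. Hence

$$f(x)=\sum_{\ell<b}2^\ell\,\mu(x)^TJ_\ell\,\mu(x)$$

for matrices $J_\ell$ with entries in $\{0,\pm1\}$.

Compute $\mu(x)$ with $O(N)$ gates and use it as the key register. Obtain each $J_\ell\,\mu(x)$ by steps 1 and 2, with a separate supply of resource states for each $\ell$. Form the $b$ inner products, combine them by the carry computation, and apply $O_B$. Then undo this arithmetic, erase the vectors by steps 4 and 5, and uncompute $\mu(x)$.

The resulting oracle is exact and has cost $O(b\,n^{\lceil d/2\rceil+\epsilon})$, once $R$ exceeds a polynomial in $n$. We do not claim that this exponent is optimal for $d>2$.

## VI. Conclusion

Across a sequence of calls, the canonical oracle of a dense Ising model needs only a nearly linear number of quantum operations per call. The saving requires quantum memory, and we have determined the exponent of this tradeoff for up to $n^{3/2}$ qubits. When idle qubits are charged, the optimal exponent is $3/2$.

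The result has two limitations. First, the controller still performs $O(n^2)$ word operations per call, so the saving is in quantum resources only. Second, the bounds are asymptotic and assume all-to-all connectivity, and the matrix multiplication algorithms behind (1) have very large constants. Strassen's algorithm [19] alone gives cost $O(n^{1.81})$ at $\kappa=1$, but we have not determined the size at which it begins to pay off.

The tradeoff between $n^{3/2}$ and $n^2$ qubits remains open, as does the optimal exponent for higher degrees.

## Appendix A: Batch Preparation

This appendix proves Lemma 5. Put $\eta=\epsilon/3$, fix a large integer $a$ with $a^\eta\ge2$, and let $q=\lceil a^\kappa\rceil$. There is a bilinear algorithm over $\mathbb Q$ for multiplying an $a\times a$ matrix by an $a\times q$ matrix with $\rho\le a^{\omega(\kappa)+\eta}$ multiplications. Its outputs are linearly independent, so $\rho\ge aq$. Clearing denominators gives

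$$\Delta\,XY=\sum_{p=1}^{\rho}\alpha_p(X)\,\beta_p(Y)\,F_p.\tag{A1}$$

Here $\Delta$ is a positive integer, $\alpha_p$ and $\beta_p$ are integer linear forms, and the $F_p$ are integer $a\times q$ matrices. The identity remains valid for block matrices and modulo any integer.

Write $\Delta=2^v\Delta'$ with $\Delta'$ odd. Set $\ell=\lceil\log_a n\rceil$, $r=q^\ell$ and $w=m+v\ell=O(\log n)$. Arithmetic in this appendix is modulo $2^w$.

### 1. The Recursion

For a classical $a^i\times a^i$ matrix $X$ and quantum $a^i\times q^i$ matrices $Y$ and $Z$, we build a circuit

$$\mathrm{Mul}_i(X):\ |Y\rangle|Z\rangle\mapsto|Y\rangle|Z+\Delta^iXY\rangle$$

that returns its ancillas to zero. For $i=0$, it is a multiplication by a constant, with $O(w^2)$ gates and $O(w)$ qubits. For $i\ge1$, split the matrices into blocks and do the following for each $p$:

1. Write $\beta_p(Y)$ into an empty register.
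2. Apply $\mathrm{Mul}_{i-1}(\alpha_p(X))$ from that register into a second empty register.
3. Add the result to the blocks of $Z$, with the coefficients in $F_p$.
4. Undo steps 2 and 1.

Correctness follows from (A1) by induction. Steps 1 and 3 act entrywise, with $O((aq)^iw^2)$ gates and depth $O(w^2)$. The gate count satisfies $T_i\le2\rho T_{i-1}+O((aq)^iw^2)$. Since $\rho\ge aq$, we get $T_\ell=O((2\rho)^\ell w^2)$.

### 2. Qubits and Depth

Let $j\le\ell$ be the largest integer with $\rho^j\le(aq)^\ell$.

At levels $i\le j$, give each $p$ its own registers and run the $\rho$ recursive calls in parallel. Then $\mathrm{Mul}_j$ uses $O((j+1)\rho^jw)$ qubits and has depth $O(2^jw^2)$.

At levels $i>j$, run the calls one after another and reuse their registers. These levels add $O((aq)^\ell w)$ qubits in total. Each multiplies the depth by $2\rho$ and adds $O(w^2)$.

Since $\rho^{j+1}>(aq)^\ell$, the circuit $\mathrm{Mul}_\ell$ uses $O(\ell\,(aq)^\ell w)$ qubits and has depth

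$$O\big((2\rho)^{\ell-j}2^jw^2\big)=O\big((2\rho/aq)^\ell w^2\big).$$

Now $n\le a^\ell<an$, $2^\ell=O(n^\eta)$, and $n^\kappa\le r=O(n^{\kappa+\eta})$. Substituting these gives the three bounds of the lemma.

### 3. The Output State

Use Hadamard gates to put an $n\times r$ matrix $U$ with $m$-bit entries in equal superposition. Pad $U$ and $J$ with zeros. Apply $\mathrm{Mul}_\ell(X)$ with $X=(\Delta')^{-\ell}J \bmod 2^w$, $Y=U$ and $Z=0$.

The output is $2^{v\ell}JU \bmod 2^w$. In each entry, the low $v\ell$ bits are zero and the high $m$ bits hold the corresponding entry of $JU \bmod M$. Grouping the qubits by columns gives $|\Gamma_J\rangle^{\otimes r}$. ∎

## Appendix B: The Lower Bound

This appendix proves Theorem 2. The idea is that a short run of calls has too short a classical description to specify the model, while a small memory cannot supply the missing information for all the calls in the run.

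A related tradeoff between classical and quantum descriptions appears in data compression [20], and counting adaptive circuits is a standard technique (see, for example, [21]). Our test function is a dual witness in the sense of the generalized discrepancy method [22].

### 1. The Linear Bound

Take $f(x)=\sum_i x_i$ and $c=0$. If the caller always sends $|0^n\rangle$, some call uses at most $C$ operations in expectation. In that call, some key qubit $i$ is touched with probability at most $2C/n$.

Now let the caller send $|+\rangle$ on qubit $i$ in that call, changing nothing else. The probability of touching qubit $i$ is unchanged, since the branches that avoid it act on it as the identity. On those branches the qubit stays in $|+\rangle$, whereas the ideal oracle returns $|-\rangle$. Hence $2C/n\ge2/3$, and $C\ge n/3$.

### 2. Hard Instances and a Test Function

Let $n$ be large, and let $h$ be the power of two in $(n/6,n/3]$. If $Q\ge h^2/512$, the second bound of Theorem 2 follows from the first. Assume therefore that $Q<h^2/512$, and put

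$$t=\lfloor64Q/h\rfloor+1,\qquad\text{so that}\qquad t\le h/8\quad\text{and}\quad 2Q\le ht/32.$$

In this appendix $M=h^7$ and $\zeta=e^{2\pi i/M}$. For $L\in\{0,\dots,h^5-1\}^{h\times h}$, consider the Ising model

$$f_L(x,y,z)=x^TLy-z,\qquad c=0.$$

Here $x,y\in\{0,1\}^h$, and $z\in\{0,\dots,M-1\}$ is written in binary. Any remaining key qubits are sent in $|0\rangle$ and treated as scratch.

Let $\sigma$ be the function on $\mathbb Z_M$ that equals $-1$ at $0$ and $+1$ elsewhere. Since $0\le x^TLy<M$, the oracle multiplies $|x,y,z\rangle$ by $\sigma(z-x^TLy)$. We write $\hat g(k)=\sum_u g(u)\zeta^{-ku}$ for $-M/2<k\le M/2$.

**Lemma 6.** *There is a real function $g$ on $\mathbb Z_M$ such that $\|g\|_1=1$, $\sum_u g(u)\sigma(u)\ge1-4/h^2$, and $\hat g(k)=0$ for $|k|\le h^3$.*

*Proof.* Let $E_j(u)=\sum_{|k|\le j}\zeta^{ku}$, and take the de la Vallée Poussin kernel

$$W=\frac{E_{h^5+h^3}\,E_{h^5}}{M(2h^5+1)}.$$

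Expanding the product shows that $\hat W(k)=1$ for $|k|\le h^3$ and that $W(0)\le3/h^2$. Since $\|E_j\|_2^2=M(2j+1)$, Cauchy–Schwarz gives $\|W\|_1\le1+1/h^2$.

Let $g_0=W-\delta_0$, where $\delta_0$ is the indicator of $0$. Then $\hat g_0(k)=0$ for $|k|\le h^3$, and in particular $\sum_u g_0(u)=0$. Thus $\sum_u g_0(u)\sigma(u)=-2g_0(0)\ge2-6/h^2$, while $\|g_0\|_1\le2+1/h^2$. Take $g=g_0/\|g_0\|_1$. ∎

Define

$$\psi_L(x,y,z)=4^{-h}g(z-x^TLy),\qquad \bar\psi_L=\psi_L/\|\psi_L\|_2.$$

Note that $\|\psi_L\|_1=1$ and $\|\psi_L\|_2^2\le4^{-h}$.

### 3. Near-Orthogonality

**Lemma 7.** *Fix $L$, and choose $L'$ uniformly. Then $|\langle\bar\psi_L,\bar\psi_{L'}\rangle|>2^{-h/16}$ with probability at most $2^{-h^2/32+2h}$.*

*Proof.* By Parseval's identity in $z$, the inner product is a convex combination of the averages

$$\mathbb E_{x,y}\,\zeta^{k\,x^T(L'-L)y},\qquad h^3<|k|\le M/2,$$

with weights proportional to $|\hat g(k)|^2$. Fix such a $k$, and put $\Theta=k(L'-L)/M$. The entries of $\Theta$ are independent. Summing a geometric series gives

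$$\big|\mathbb E\,e^{2\pi i\Theta_{ab}}\big|\le\frac1{h^5|\sin(\pi k/M)|}\le\frac1{2h}.\tag{B1}$$

For fixed $y$, the average over $x$ has magnitude $p(y)=\prod_a|\cos\pi(\Theta y)_a|\le1$. Call $y$ *heavy* if $p(y)>2^{-h/16-1}$. If the average over $x$ and $y$ exceeds $2^{-h/16}$ in magnitude, there are more than $2^{15h/16-1}$ heavy vectors.

For large $h$, this number exceeds $2^{0.82h}\ge\sum_{j<h/4}\binom hj$. The Sauer–Shelah lemma [23] says that a subset of $\{0,1\}^h$ with more than $\sum_{j<d}\binom hj$ elements takes all $2^d$ patterns on some $d$ coordinates. So there are a set $I$ of $h/4$ coordinates and heavy vectors $y^b$, for $b\in I$, such that $y^b$ restricted to $I$ is the $b$-th unit vector.

There are at most $2^h(2^{3h/4})^{h/4}$ choices for $I$ and these vectors. Fix one choice, and condition on the columns of $\Theta$ outside $I$. Then $(\Theta y^b)_a$ equals $\Theta_{ab}$ plus a constant, so these quantities are independent. By (B1) and $\cos^2\theta=(1+\cos2\theta)/2$,

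$$\mathbb E\prod_{b\in I}p(y^b)^2\le\Big(\frac{1+1/(2h)}{2}\Big)^{h^2/4}\le(2^{1-h})^{h/4}.$$

If all the $y^b$ are heavy, the product exceeds $(2^{-h/8-2})^{h/4}$. By Markov's inequality, this has probability at most $(2^{3-7h/8})^{h/4}$.

Summing over the choices gives probability at most $2^{-h^2/32+7h/4}$ for this $k$. There are fewer than $h^7\le2^{h/4}$ values of $k$, and the lemma follows. ∎

**Lemma 8.** *Let $P$ be the orthogonal projector onto a subspace of dimension at most $4^Q$. For all but a fraction $2^{-h^2/64}$ of the matrices $L$,*

$$\|P\bar\psi_L^{\otimes t}\|_2^2\le2\cdot2^{-ht/32}.$$

*Proof.* Put $\nu=2^{ht/16}\le2^{h^2/128}$. For large $h$ we have $\nu\cdot2^{-h^2/32+2h}\le2^{-h^2/64}$. Suppose that more than a fraction $2^{-h^2/64}$ of the matrices violate the bound. By Lemma 7, we can greedily choose $\nu$ of them whose vectors $\bar\psi_L$ have pairwise overlaps at most $2^{-h/16}$.

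The $t$-th tensor powers then have overlaps at most $1/\nu$, so their Gram matrix has norm at most $2$. Summing over the chosen matrices,

$$\sum_L\|P\bar\psi_L^{\otimes t}\|_2^2\le2\operatorname{tr}P\le2\cdot4^Q.$$

Some term is therefore at most $2\cdot4^Q/\nu\le2\cdot2^{-ht/32}$, a contradiction. ∎

### 4. Counting Transcripts

Fix a set of $h^{O(1)}$ gates that approximates every one- and two-qubit gate within $h^{-3}$ in operator norm. Let $\Lambda=\lfloor c_0h^2/\log h\rfloor$, where $c_0>0$ is a small constant.

Consider $t$ consecutive calls that use at most $\Lambda$ operations in total, with gates from this set. We may assume that every scratch qubit used in a call is measured when the call ends. A *transcript* $\tau$ lists the operations, their locations, all measurement outcomes, and the boundaries between calls.

Numbering the scratch qubits in order of first use, there are $2^{O((\Lambda+h)\log h)}$ transcripts. For small enough $c_0$, this is less than $2^{h^2/64}$.

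Give each of the $t$ calls a separate key register, and let $X$ denote a joint basis state of these registers. A transcript determines a Kraus operator $K_\tau$ on the key registers and the memory, independently of $L$. Let $P_\tau$ project onto the span of the functions

$$X\mapsto\langle X,e|K_\tau|X,e'\rangle,$$

where $e$ and $e'$ range over memory basis states. This span has dimension at most $4^Q$.

By Lemma 8 and a union bound, some $L$ satisfies the inequality of that lemma for every $P_\tau$. Fix this $L$, and write $\Psi=\psi_L^{\otimes t}$.

### 5. The Test

Take a protocol for $f_L$, and suppose that $C\le\Lambda/(20t)$. In every call, the caller sends the second half of a fresh copy of

$$|\phi\rangle=\sum_{\xi=(x,y,z)}\sqrt{|\psi_L(\xi)|}\,|\xi\rangle|\xi\rangle.$$

Let $|\phi'\rangle$ be the same state with each amplitude multiplied by the sign of $\psi_L(\xi)$.

There are at least $R/(2t)$ disjoint windows of $t$ consecutive calls. One of them uses at most $2tC\le\Lambda/10$ operations in expectation. The caller accepts if the $t$ pairs from this window pass the projection onto $|\phi'\rangle^{\otimes t}$.

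*The caller must often accept.* By Lemma 6,

$$\langle\phi'|(I\otimes O)|\phi\rangle=\sum_u g(u)\sigma(u)\ge1-4/h^2.$$

The ideal oracle therefore passes with probability $1-O(1/h)$, and the protocol passes with probability at least $2/3-o(1)$.

Abort and reject if the window exceeds $\Lambda$ operations. By Markov's inequality, this loses at most $1/10$. Next, replace the gates in the window by their approximations, which loses at most $2\Lambda h^{-3}=o(1)$. The modified protocol passes with probability greater than $1/2$.

*The caller rarely accepts.* Condition on the controller's randomness and on its record before the window. The memory is independent of the fresh inputs, so by convexity we may take it to be in a pure state $|\chi\rangle$. Put

$$H_{\tau,e}(X)=\langle X,e|K_\tau|X,\chi\rangle.$$

This function lies in the range of $P_\tau$. Let $\tau$ range over the transcripts that the controller can complete without aborting. Then $\sum_\tau K_\tau^\dagger K_\tau\le I$, so $\sum_{\tau,e}|H_{\tau,e}(X)|^2\le1$ for each of the $(4^hM)^t$ values of $X$. The acceptance probability is

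$$
\begin{aligned}
\sum_{\tau,e}\Big|\sum_X\Psi(X)H_{\tau,e}(X)\Big|^2
&\le\sum_{\tau,e}\|P_\tau\Psi\|_2^2\,\|H_{\tau,e}\|_2^2\\
&\le2\cdot2^{-ht/32}\cdot4^{-ht}\cdot(4^hM)^t\\
&=2\,\big(h^7\,2^{-h/32}\big)^t=o(1).
\end{aligned}
$$

The two estimates contradict each other, so $C>\Lambda/(20t)$. Since $t\le64(Q+h)/h$ and $h=\Theta(n)$, we conclude that $C(n+Q)=\Omega(n^3/\log n)$. No assumption was made on the initial memory state. ∎

## References

[1] A. Gilliam, M. Pistoia and C. Gonciulea, "Canonical construction of quantum oracles," arXiv:2006.10656 (2020).

[2] A. Gilliam, S. Woerner and C. Gonciulea, "Grover adaptive search for constrained polynomial binary optimization," Quantum 5, 428 (2021).

[3] Y. R. Sanders et al., "Compilation of fault-tolerant quantum heuristics for combinatorial optimization," PRX Quantum 1, 020312 (2020).

[4] Á. Nagy, J. Park, C. Zhang, A. Acharya and A. Khan, "Fixed-point Grover adaptive search for quadratic binary optimization problems," arXiv:2311.05592 (2023).

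[5] D. Gottesman and I. L. Chuang, "Demonstrating the viability of universal quantum computation using teleportation and single-qubit operations," Nature 402, 390 (1999).

[6] D. Beaver, "Efficient multiparty protocols using circuit randomization," CRYPTO (1991).

[7] W. J. Huggins and J. R. McClean, "Accelerating quantum algorithms with precomputation," arXiv:2305.09638 (2023).

[8] W. J. Huggins, T. Khattar and N. Wiebe, "Productionizing quantum mass production," arXiv:2506.00132 (2025).

[9] M. Hhan and H. Lee, "Trapdoored Clifford operators and applications," arXiv:2610.01848 (2026).

[10] P. Uznański, "Rectangular matrix multiplication from polynomial products," arXiv:2610.10494 (2026).

[11] OpenAI, "An upper bound of 9/4 for the matrix multiplication exponent," preprint, github.com/openai/math (2026).

[12] A. Amanov, M. van den Berg and J. Zuiddam, "Multiplying matrices via polynomials: exposition and barriers," arXiv:2610.30054 (2026).

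[13] G. Lotti and F. Romani, "On the asymptotic complexity of rectangular matrix multiplication," Theor. Comput. Sci. 23, 171 (1983).

[14] V. Vassilevska Williams, Y. Xu, Z. Xu and R. Zhou, "New bounds for matrix multiplication: from alpha to omega," SODA (2024).

[15] J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu and R. Zhou, "More asymmetry yields faster matrix multiplication," SODA (2025).

[16] G. Brassard, P. Høyer, M. Mosca and A. Tapp, "Quantum amplitude amplification and estimation," Contemp. Math. 305, 53 (2002).

[17] C. Gidney, "Halving the cost of quantum addition," Quantum 2, 74 (2018).

[18] A. Benoit, S. Schwartz and R. K. Cytron, "Optimization of a quantum subset sum oracle," arXiv:2410.01775 (2024).

[19] V. Strassen, "Gaussian elimination is not optimal," Numer. Math. 13, 354 (1969).

[20] P. Hayden, R. Jozsa and A. Winter, "Trading quantum for classical resources in quantum data compression," J. Math. Phys. 43, 4404 (2002).

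[21] D. Gosset, R. Kothari and K. Wu, "Quantum state preparation with optimal T-count," arXiv:2411.04790 (2024).

[22] A. A. Sherstov, "The pattern matrix method," SIAM J. Comput. 40, 1969 (2011).

[23] N. Sauer, J. Combin. Theory A 13, 145 (1972); S. Shelah, Pacific J. Math. 41, 247 (1972).
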